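\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}
\title{Irreducible density correlations of quasi-2D dipolar superfluids near the roton instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We go beyond Bogoliubov theory to obtain the connected $N$-body density correlations of a uniform quasi-2D dipolar Bose gas as its roton gap $\Delta$ closes. For every $N\geq3$ we find the exact asymptotic form of the leading term in the weak-coupling expansion, with an error bound that is uniform in temperature. It diverges as $\Delta^{2-N}$ at zero temperature and has a universal shape. Given two detected particles, the three-body function is a pair of circular waves centred on the two sites that complete an equilateral triangle. Given any number of particles on a triangular lattice, of any spacing, all the waves are centred on that lattice. The four-body function contains a sixfold bond-orientational correlation that extends to the roton correlation length. None of these features follows from pair correlations. They show how hexagonal order is encoded in a state with full translational and rotational symmetry.
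\end{abstract}

\maketitle

\section{Introduction}

Dipolar quantum gases allow the onset of crystallisation to be studied at weak coupling. In a flattened trap the interaction produces a roton minimum in the excitation spectrum~\cite{Santos,Fischer}, whose energy can be tuned towards zero. Experiments have detected the roton~\cite{Chomaz}, imaged the density fluctuations that accompany its softening~\cite{Hertkorn,Schmidt}, and produced two-dimensional supersolids~\cite{Norcia,Chandrashekara}. Connected correlations between more than two atoms have also become measurable in Bose gases~\cite{Bureik}. It is natural to ask what such correlations reveal about the crystal while the gas is still uniform.

Sykes and Ticknor~\cite{Sykes} raised this question within Bogoliubov theory. They plotted the $N$-body correlation function $g^{(N)}$ near the instability, with $N-1$ particles placed at likely positions, and saw a hexagonal pattern, which they offered as a qualitative prediction. Their $g^{(N)}$ is a sum of pair terms. As we show below, such a sum returns a square pattern from a square array of particles just as it returns a hexagonal pattern from a triangular array. The preference of the fluid for one lattice resides in the connected, or irreducible, part of $g^{(N)}$, which that approximation omits.

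In this article we calculate the connected part for every $N$, at the first order of the weak-coupling expansion at which it is nonzero. Our main result, Eq.~\eqref{EQmain}, is its asymptotic form as the roton gap $\Delta$ tends to zero. At zero temperature and fixed particle positions $z_j=x_j+iy_j$, it is proportional to
\[
 \Delta^{2-N}\sum_{u}\mathcal{A}(u)\,J_0\big(k_0|u_1z_1+\dots+u_Nz_N|\big).
\]
Here $k_0$ is the roton momentum, the $u_j$ are sixth roots of unity that sum to zero, and the weights $\mathcal{A}(u)$ are explicit positive numbers independent of the interaction. The full result also covers finite temperature and separations as large as the correlation length.

Several lines of earlier work bear on this problem. Boudjem\^aa and Shlyapnikov~\cite{Boudjemaa} found that the pair correlation near the instability is proportional to $J_0(k_0\rho)$, with an amplitude growing as $\ln(1/\Delta)$ at zero temperature and as $T/\Delta$ for $T\gg\Delta$. That triads of wavevectors on a ring favour hexagonal crystals is a basic idea of Landau theory~\cite{Brazovskii,Alexander}, and it underlies the mean-field phase diagrams of planar dipolar gases~\cite{Lu,Zhang,Ripley}. Three- and four-particle structure factors of Bose liquids have long been studied with collective variables~\cite{Zubarev,Chang,Vakarchuk}. The analogous classical functions were recently obtained in the weak-coupling limit that we use~\cite{LeBon}, and crystal-like triplet correlations have been measured in a 2D colloidal liquid~\cite{Zahn}. Steiner trees, which will appear in our calculation, are known to control the exponential decay of three-point functions in massive field theories, and are conjectured to do so for more points~\cite{Avdoshkin}. To our knowledge, the connected functions at a soft roton ring have not been obtained before, even for $N=3$.

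The article proceeds as follows. Section~\ref{SECformalism} expresses the connected correlations as a sum of tree diagrams, and Sec.~\ref{SECspectrum} collects the properties of the spectrum that we need. In Sec.~\ref{SECtrees} we bound all the diagrams and evaluate the dominant ones. In Sec.~\ref{SECdensity} we work out the resulting patterns for three, four and more particles. Section~\ref{SECconclusions} discusses the scope of the results.

\section{Formalism}\label{SECformalism}

We consider bosons in a plane, with mean density $n$ and an isotropic pair interaction. We set $\hbar=m=k_{\rm B}=1$, and measure lengths in units of the healing length $\xi$ and energies in units of $\mu=\hbar^2/m\xi^2$. Thus $n$ is the number of particles per square healing length, and weak coupling means $n\gg1$. Let $U_k$ be $n$ times the Fourier transform of the interaction. For perpendicular dipoles with a Gaussian axial profile of width $l_z=\sigma\xi$, it is~\cite{Sykes}
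\begin{equation}\label{EQU}
 U_k=1-\frac{3\sqrt{\pi}}{2}\,y\,e^{y^2}{\rm erfc}(y),\qquad y=\frac{k\sigma}{\sqrt2}.
\end{equation}
We use this particular form only when inserting numbers.

Writing the Bose field as $\psi=\sqrt{n(1+\epsilon)}\,e^{i\theta}$ gives the imaginary-time action~\cite{Popov}
\begin{align}\label{EQaction}
 \mathcal{S}=n\int d\tau\,d^2\bs{\rho}\,\Big[&i\epsilon\,\partial_\tau\theta+\frac{1+\epsilon}{2}(\nabla\theta)^2
 +\frac{(\nabla\epsilon)^2}{8(1+\epsilon)}\nonumber\\
 &+\frac12\epsilon\,U\epsilon+\sum_{m\geq3}\frac{\gamma_m}{m!}\epsilon^m\Big].
\end{align}
The constants $\gamma_m$ vanish for pair interactions. We keep them to allow for a local many-body term, such as the three-body repulsion of Ref.~\cite{Lu}, whose quadratic part is included in $U$.

The quantities of interest are the connected parts $h^{(N)}$ of the normally ordered, equal-time density correlations $g^{(N)}$. They are defined by $g^{(2)}_{12}=1+h^{(2)}_{12}$,
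\begin{equation}
 g^{(3)}_{123}=1+h^{(2)}_{12}+h^{(2)}_{13}+h^{(2)}_{23}+h^{(3)}_{123},
\end{equation}
and so on. The function $h^{(N)}$ equals the cumulant $\langle\epsilon(\bs{\rho}_1)\cdots\epsilon(\bs{\rho}_N)\rangle_c$, apart from shot-noise terms in which points coincide. Each shot-noise term is $n^{M-N}$ times a cumulant of order $M<N$. As in any imaging experiment, we smooth every argument with a point-spread function. Its Fourier transform is taken to be bounded, radial, equal to one near the roton momentum, and zero above some cutoff. The result will not depend on this choice.

The quadratic part of Eq.~\eqref{EQaction} is Bogoliubov theory, with spectrum
\begin{equation}\label{EQspectrum}
 E_k^2=k^2\left(k^2/4+U_k\right).
\end{equation}
Its propagators are
\begin{equation}\label{EQlines}
 \langle\epsilon\epsilon\rangle=\frac{k^2G_E}{n},\quad
 \langle\theta\theta\rangle=\frac{E^2G_E}{nk^2},\quad
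 \langle\theta\epsilon\rangle=\pm\frac{i\partial_\tau G_E}{n},
\end{equation}
where $E=E_k$ and, with $\nu$ running over the Matsubara frequencies,
\begin{equation}\label{EQG}
 G_E(\tau)=T\sum_\nu\frac{e^{i\nu\tau}}{\nu^2+E^2}=\sum_{m=-\infty}^{\infty}\frac{e^{-E|\tau+m/T|}}{2E}.
\end{equation}
The remaining terms give vertices that are polynomials in the momenta. Every $\theta$ at a vertex carries a gradient. The vertex joining three density lines is
\begin{equation}\label{EQvertex}
 n\left[(k_1^2+k_2^2+k_3^2)/8-\gamma_3\right].
\end{equation}

Each line contributes $1/n$ and each vertex $n$. At fixed $U_k$, $\gamma_m$ and $T$, the leading term of $h^{(N)}$ is therefore of order $n^{1-N}$. It is given by the tree diagrams with $N$ external density lines, which we call legs. Every loop costs a further factor $1/n$. Trees sum to the stationary value of the action in the presence of a source, so they do not depend on our choice of variables. From now on $h^{(N)}$ denotes this leading term.

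As a check, the trees for $N=3$ at $T=0$ and $\gamma_3=0$ give the triplet structure factor
\begin{equation}
 S^{(3)}=-\frac{\mathbf{k}_1\cdot\mathbf{k}_2\,(1+S_1S_2)S_3+\text{cyclic}}{2(E_{k_1}+E_{k_2}+E_{k_3})},
\end{equation}
where $S_j=k_j^2/2E_{k_j}$. Expressions of this kind are familiar from the theory of helium~\cite{Chang}. For an ideal gas it reduces to the Poisson value $S^{(3)}=1$.

\section{Excitation spectrum near the instability}\label{SECspectrum}

We assume that the spectrum has a roton minimum of the form
\begin{equation}\label{EQroton}
 E_k^2=\Delta^2+v^2(k-k_0)^2\left[1+O(k-k_0)\right],
\end{equation}
and that $k_0$ and $v$ have positive limits as $\Delta\to0$. We also assume that $U_k$ is bounded at bounded $k$, and that $E_k/k$ stays away from zero except near $k_0$. We introduce the inverse correlation length, the reduced temperature, and a distance from the roton ring,
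\begin{equation}
 \kappa=\frac{\Delta}{v},\quad t=\frac{T}{\Delta},\quad d(k)=\sqrt{\kappa^2+(k-k_0)^2}.
\end{equation}
On any bounded range of $k$, the assumptions give
\begin{equation}\label{EQEbounds}
 C^{-1}k\,d(k)\leq E_k\leq Ck\,d(k).
\end{equation}
Here and below, $C$ stands for constants that may depend on $N$, the interaction and the point-spread function, but not on $\kappa$ or $T$. On the ring, the vertex \eqref{EQvertex} equals $n\lambda$, with
\begin{equation}
 \lambda=3k_0^2/8-\gamma_3.
\end{equation}
We assume that $\lambda$ is nonzero at the instability. It is positive for every pair interaction.

The dipolar gas meets these conditions. Equation~\eqref{EQU} can be written as $U_k=-\frac12+3\int_0^\infty s\,e^{-s^2-2ys}ds$, so $P=k^2/4+U_k$ is strictly convex in $k$ and has a single nondegenerate minimum. The minimum reaches zero at $\sigma_c\approx1.8562$~\cite{Sykes}. The function $Y=\sqrt\pi\,ye^{y^2}{\rm erfc}(y)$ obeys $yY'=Y+2y^2(Y-1)$. Together with $P=\partial_kP=0$, this gives
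\begin{gather}
 k_0^2=\frac{4(y^2-1)}{2y^2-1},\qquad v^2=1-\frac{\sigma_c^2k_0^4}{4},\nonumber\\
 \Delta^2\simeq\frac{k_0^4}{2}\left(1-\frac{\sigma}{\sigma_c}\right),\label{EQparameters}
\end{gather}
where $y=k_0\sigma_c/\sqrt2$. Hence $k_0\approx0.870$ and $v\approx0.711$.

\section{Tree diagrams near the instability}\label{SECtrees}

We fix $N\geq3$, put $\eta=1/N$, and let $\kappa\to0$. Because of the smoothing, all momenta in a tree lie in a fixed disc, on which the vertices are bounded. We suppress the overall factor $n^{1-N}$ until the end of the section.

\subsection{Time integrals}

Equation~\eqref{EQG} shows that $G_E>0$ and $|\partial_\tau G_E|\leq EG_E$. Any line, with the gradients on its $\theta$ ends included, is therefore bounded in modulus by $D=(k^2+E^2)G_E$. We have $\int G_E\,d\tau=E^{-2}$ and $G_E\leq1/(2E)+T/E^2$. Equation~\eqref{EQEbounds} and $d\geq\kappa$ then give
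\begin{equation}\label{EQnorms}
 \int D\,d\tau\leq\frac{C}{d^2},\qquad \max_\tau D\leq\frac{C(1+t)}{d}.
\end{equation}
These bounds hold down to $k=0$, so phonons cause no infrared difficulty.

Choose one leg, and replace each of the other legs by its maximum. The vertex times can now be integrated one after another, working towards the chosen leg. This produces $\int D\,d\tau$ for that leg and for every internal line. Taking the geometric mean of the $N$ bounds so obtained, we find that the time integral of any tree is at most
\begin{equation}\label{EQweight}
 C(1+t)^{N-1}\prod_{\rm legs}d^{-1-\eta}\prod_{\rm internal}d^{-2}.
\end{equation}
We refer to the factors $d^{-1-\eta}$ and $d^{-2}$ as the weights of the lines.

\subsection{Momenta away from the ring}

Call a line soft if $|k-k_0|<k_0/4$, and hard otherwise. We now show that only trees with cubic vertices and soft lines contribute at leading order. Split each higher vertex into cubic ones, joined by auxiliary lines of weight one. This leaves the momentum integral of \eqref{EQweight} unchanged, and produces a cubic tree with $N-3$ internal lines. With leg 1 as the root, the integral is a sequence of convolutions, one for each vertex.

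The convolutions are conveniently written in terms of the lengths $k$ and $k'=|\mathbf{q}-\mathbf{k}|$. At fixed $\mathbf{q}$,
\begin{equation}\label{EQbipolar}
 d^2\mathbf{k}=\frac{kk'\,dk\,dk'}{2A},
\end{equation}
where $A$ is the area of the triangle with sides $q,k,k'$. Its two mirror images must both be counted. If all three sides are soft, $A$ is bounded away from zero.

We compare all weights with the function
\begin{equation}
 R(k)=1+\kappa^{\eta}d^{-1-\eta},
\end{equation}
set to zero outside the disc. Its $L^1$ and $L^2$ norms satisfy $\|R\|_1\leq C$ and $\|R\|_2\leq C\kappa^{-1/2}$. It also satisfies
\begin{align}
 (R*R)(q)&\leq C\quad\text{for soft }q,\label{EQRR1}\\
 \|R*R\|_2^2&\leq C\ln(1/\kappa).\label{EQRR2}
\end{align}
To obtain Eq.~\eqref{EQRR1}, use Eq.~\eqref{EQbipolar} where both $k$ and $k'$ are soft. Elsewhere one factor is bounded and the other is integrable. For Eq.~\eqref{EQRR2}, the inequality $|J_0(x)|\leq\min(1,x^{-1/2})$ shows that the Fourier transform obeys $|\hat R(\rho)|\leq C(1+\rho)^{-1/2}$. The region $\rho<1/\kappa$ then contributes at most $C\ln(1/\kappa)$ to $\int|\hat R|^4d^2\bs{\rho}$, and the rest at most $C\kappa\|R\|_2^2\leq C$.

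Let us say that a nonnegative function $f$ on the disc has size $a$ if
\begin{equation}
 f\leq a\left(R+\kappa^{1/2}r\right)
\end{equation}
for some $r\geq0$ on the disc with $\|r\|_2\leq1$. Suppose that $f$ and $f'$ have sizes $a$ and $a'$, and let $F=f*f'$. Equation~\eqref{EQRR1} and the Cauchy--Schwarz inequality give $F\leq Caa'$ at soft momenta. Equation~\eqref{EQRR2} and Young's inequality give $\|F\|_2\leq Caa'\sqrt{\ln(1/\kappa)}$. We can now follow the sizes through the tree.

(i) A soft leg has size $\kappa^{-\eta}$, and a hard leg has size $C$.

(ii) A soft internal line has weight $d^{-2}\leq R/\kappa$. Multiplying $F$ by it gives a function of size $Caa'/\kappa$.

(iii) A hard or auxiliary internal line has bounded weight. Multiplying $F$ by it gives size $Caa'\kappa^{-1/2}\sqrt{\ln(1/\kappa)}$. This is at most $Caa'\kappa^{\eta-1}$, since $\eta\leq1/3$.

(iv) The final integral of $F$ against the root leg is at most $Caa'\kappa^{-\eta}$ if that leg is soft. If it is hard, the integral is at most $C\|F\|_1\leq Caa'$.

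Multiplying these factors, every tree is bounded by
\begin{equation}\label{EQbound}
 C(1+t)^{N-1}\kappa^{-N\eta}\kappa^{-(N-3)}=C(1+t)^{N-1}\kappa^{2-N},
\end{equation}
and each hard or auxiliary line supplies an extra factor $\kappa^{\eta}$.

The same estimate disposes of the shot-noise terms, since it requires only that the legs carry bounded filters of bounded support. A cumulant of order $3\leq M<N$ obeys Eq.~\eqref{EQbound} with $M$ in place of $N$. One of order two is at most $C(1+t)\ln(1/\kappa)$, by Eq.~\eqref{EQnorms}, and one of order one is bounded.

\subsection{Momenta on the ring}

There remain the $(2N-5)!!$ cubic trees $\mathcal{T}$ with labelled legs and soft lines. Each has $N-2$ vertices $V$ and $2N-3$ lines $e$. Let $\alpha$ be the direction of the momentum in leg 1. Applying Eq.~\eqref{EQbipolar} at each vertex, starting from the root, turns the momentum measure into
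\begin{equation}\label{EQmeasure}
 \frac{d\alpha}{(2\pi)^{2N-2}}\prod_e k_e\,dk_e\prod_V\frac{1}{2A_V},
\end{equation}
summed over the $2^{N-2}$ choices of mirror image. The important point is that the lengths $k_e$ are independent variables.

In the rest of this section, errors are quoted relative to \eqref{EQbound}. Put $p_e=k_e-k_0$. By Eqs.~\eqref{EQweight} and \eqref{EQmeasure}, the region where some $|p_e|$ exceeds $\kappa^{2/3}$ contributes $O(\kappa^{\eta/3})$. In the remaining region we make three replacements, each with error $O(\kappa^{2/3})$.

First, we give the lengths, areas and vertices their values on the ring, so that $2A_V=\sqrt3k_0^2/2$. Second, we drop all lines with a $\theta$ end, since by Eq.~\eqref{EQlines} each such end costs a factor $E/k=O(\kappa^{2/3})$. Third, we replace $E_k$ by $\tilde E=(\Delta^2+v^2p^2)^{1/2}$. To justify this last step, note from Eq.~\eqref{EQG} that $G_E-G_{\tilde E}$ has one sign, and that its Fourier coefficients are $O(\kappa^{2/3})$ times those of $G_{\tilde E}$. Both of the norms in Eq.~\eqref{EQnorms} are therefore smaller by this factor for the difference. Every line is now $k_0^2G_{\tilde E}$, and every vertex is $\lambda$.

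The positions enter only through the phase $\sum_j\mathbf{k}_j\cdot\bs{\rho}_j$. Orient each line, with the legs pointing outwards, and identify planar vectors with complex numbers. When all $p_e$ vanish, every momentum triangle is equilateral. The direction of line $e$ is then $\hat{\mathbf{u}}_e=e^{i\alpha}u_e$, where $u_e$ is a sixth root of unity and $u_1=1$. Thus the choice of mirror images is an assignment $u$ of sixth roots of unity to the lines, conserved at each vertex.

Now draw the tree in the plane, with leg $j$ ending at $\bs{\rho}_j$, and let $\mathbf{x}_e$ be the vector from the start of line $e$ to its end. Wherever the vertices are placed, momentum conservation gives
\begin{equation}\label{EQphase}
 \sum_j\mathbf{k}_j\cdot\bs{\rho}_j=\sum_e\mathbf{k}_e\cdot\mathbf{x}_e.
\end{equation}
We place them so that $\mathbf{x}_e$ is parallel to $\hat{\mathbf{u}}_e$ for every line except leg 1. This can be done in exactly one way: working inwards from $\bs{\rho}_2,\dots,\bs{\rho}_N$, each vertex is the intersection of two nonparallel straight lines. We define the signed lengths
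\begin{equation}
 \ell_e(\alpha)=\hat{\mathbf{u}}_e\cdot\mathbf{x}_e.
\end{equation}
Suppose that all separations are at most a fixed multiple of $1/\kappa$, so that $|\ell_e|\leq C/\kappa$. The actual momentum $\mathbf{k}_e$ deviates from the direction $\hat{\mathbf{u}}_e$ by an angle $O(\kappa^{2/3})$, and for leg 1 it does not deviate at all. In Eq.~\eqref{EQphase} these angles enter only through their cosines. Hence
\begin{equation}
 \sum_j\mathbf{k}_j\cdot\bs{\rho}_j=\sum_e(k_0+p_e)\ell_e+O(\kappa^{1/3}).
\end{equation}

We may extend the $p_e$ integrals to the whole real line, again with error $O(\kappa^{\eta/3})$. They then factorise. With the substitution $p=\kappa\sinh\beta$, each gives
\begin{gather}
 \int dp\,e^{ip\ell}G_{\tilde E}(\tau)=\frac1v\mathcal{K}(\kappa\ell,\Delta\tau),\nonumber\\
 \mathcal{K}(x,s)=\sum_{m=-\infty}^\infty K_0\Big(\sqrt{x^2+(s+m/t)^2}\Big),
\end{gather}
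where $K_0$ is a modified Bessel function. At $T=0$ only $m=0$ remains. The time integrals leave the positive envelope
\begin{equation}\label{EQW}
 W_{\mathcal{T}}(\{x_e\})=\int\prod_Vds_V\prod_e\mathcal{K}(x_e,s_e).
\end{equation}
Here $s_e$ is the difference of the times at the ends of line $e$, and the outer ends of the legs are at time zero. Each $s_V$ runs over one period $1/t$, or over the real line at $T=0$.

Each line has contributed $k_0^3/v$, and each vertex $2\lambda/(\sqrt3k_0^2\Delta)$. Restoring the factors of $2\pi$ and $n$, we define
\begin{equation}\label{EQconstants}
 B=\frac{k_0^3}{2\pi v},\qquad \Lambda=\frac{2\lambda B^2}{\sqrt3\,k_0^2\,n\Delta}.
\end{equation}
We arrive at our main result. For every $N\geq3$,
\begin{equation}\label{EQmain}
 h^{(N)}=\frac{B}{n}\Lambda^{N-2}\left[\Phi_N+O\Big(\kappa^{\frac1{3N}}(1+t)^{N-1}\Big)\right],
\end{equation}
where
\begin{equation}\label{EQPhi}
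 \Phi_N=\sum_{\mathcal{T},u}\int_0^{2\pi}\frac{d\alpha}{2\pi}\;e^{ik_0\sum_e\ell_e}\,W_{\mathcal{T}}(\{\kappa\ell_e\}).
\end{equation}
The error is uniform in $T$, and in the positions as long as their separations are at most a fixed multiple of $1/\kappa$. The interaction enters $\Phi_N$ only through the scales $k_0$, $\kappa$ and $\Delta$.

The envelope is elementary when $T\gg\Delta$. The Fourier series of $\mathcal{K}$ in $s$ has the constant term $\pi te^{-|x|}$, while its $j$th coefficient is at most $1/(2|j|)$. Thus
\begin{equation}\label{EQclassical}
 W_{\mathcal{T}}\simeq\pi^{2N-3}\,t^{N-1}e^{-\sum_e|x_e|}\qquad(t\gg1).
\end{equation}
It follows that $W_{\mathcal{T}}(0)$ is comparable to $(1+t)^{N-1}$ at all $t$, so the error in Eq.~\eqref{EQmain} is small compared with the amplitudes in $\Phi_N$. The connected correlation grows as $\Delta^{2-N}$ at $T=0$, and as $T^{N-1}\Delta^{3-2N}$ for $T\gg\Delta$.

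\section{Density fluctuations}\label{SECdensity}

The result simplifies when all separations are small compared with $1/\kappa$, a range that covers more and more roton wavelengths as the gap closes. The envelope is the Fourier transform of a function with the integrable bound \eqref{EQweight}. It is therefore continuous, uniformly in $t$ after division by $(1+t)^{N-1}$, and may be replaced by $W_{\mathcal{T}}(0)$. Equation~\eqref{EQphase} on the ring gives
\begin{equation}\label{EQMaxwell}
 \sum_e\ell_e=\sum_j\hat{\mathbf{u}}_j\cdot\bs{\rho}_j={\rm Re}\Big(e^{-i\alpha}\sum_ju_j^*z_j\Big),
\end{equation}
where $z_j$ is $\bs{\rho}_j$ as a complex number. The average over $\alpha$ is now a Bessel function. Since complex conjugation permutes the assignments of each tree, we obtain
\begin{equation}\label{EQbessel}
 \Phi_N\simeq\sum_{u_2,\dots,u_N}\mathcal{A}(u)\,J_0\Big(k_0\Big|\sum_{j=1}^Nu_jz_j\Big|\Big).
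\end{equation}
Here $\mathcal{A}(u)$ is the sum of $W_{\mathcal{T}}(0)$ over the trees that admit the values $u_1=1,u_2,\dots,u_N$ on their legs. We write $\omega=e^{2\pi i/3}$ below.

\subsection{Two-body correlations}

We first explain why pair correlations cannot identify the lattice. To first order in $1/n$, one has $g^{(N)}=1+\sum_{i<j}h^{(2)}_{ij}$, which is the approximation of Ref.~\cite{Sykes}. Near the instability $h^{(2)}\propto J_0(k_0\rho)$~\cite{Boudjemaa}, so each detected particle is the centre of a circular wave.

Place the particles on any Bravais lattice whose shortest reciprocal vectors $\mathbf{G}$ have length $k_0$, and cut off the sum with a broad Gaussian. Writing $J_0$ as an average of plane waves and using Poisson summation, we find in the limit of a wide cutoff that
\begin{equation}
 \sum_jJ_0(k_0|\bs{\rho}-\bs{\rho}_j|)\propto\sum_{|\mathbf{G}|=k_0}\cos(\mathbf{G}\cdot\bs{\rho}).
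\end{equation}
A square array thus produces a square pattern, and a triangular array a triangular one.

\subsection{Three-body correlations}

For $N=3$ there is one tree, with the two assignments $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$. The points $-\omega z_2-\omega^2z_3$ and $-\omega^2z_2-\omega z_3$ are the apexes $\bs{\rho}_\pm$ of the two equilateral triangles with base $\bs{\rho}_2\bs{\rho}_3$. Equation~\eqref{EQbessel} becomes
\begin{equation}\label{EQh3}
 h^{(3)}\simeq\frac{B\Lambda W_3}{n}\sum_\pm J_0\big(k_0|\bs{\rho}_1-\bs{\rho}_\pm|\big).
\end{equation}
For $t\gg1$ the weight is $W_3\simeq\pi^3t^2$. At $T=0$ it is a known Bessel moment~\cite{Bailey},
\begin{equation}
 W_3=2\int_0^\infty K_0^3(s)\,ds=\frac{3\,\Gamma(1/3)^6}{2^{14/3}\pi}\approx13.90.
\end{equation}
For the dipolar gas, $B\approx0.147$ and $\Lambda\approx0.0094/(n\Delta)$. The zero-temperature prefactor in Eq.~\eqref{EQh3} is then $0.019/(n^2\Delta)$, which diverges as $(\sigma_c-\sigma)^{-1/2}$.

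The waves in Eq.~\eqref{EQh3} are centred on the two vacant sites that would continue a triangular lattice, whatever the distance between the detected particles. For any pair interaction $\lambda>0$, and these sites carry an excess of density. A many-body repulsion with $\gamma_3>3k_0^2/8$ reverses the sign. This is the counterpart, within the uniform fluid, of the change from triangular to honeycomb supersolids in mean-field theory~\cite{Lu,Zhang}.

If a triangle is enlarged at fixed shape, both Bessel functions decay unless it is equilateral. In that case one of them stays equal to one. We can follow this correlation out to a side length $L$ of order $1/\kappa$ by returning to Eq.~\eqref{EQPhi}. One assignment has a rapidly oscillating phase, and its contribution vanishes as $k_0L\to\infty$. For the other, the vertex moves round the circumcircle as $\alpha$ varies. With a suitable origin for $\alpha$, the lengths are $\ell_j=(2L/\sqrt3)\cos(\alpha-2\pi j/3)$. They sum to zero, so this term is positive and does not oscillate at all. For $t\gg1$, Eq.~\eqref{EQclassical} gives
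\begin{equation}
 \Phi_3\simeq3\pi^2t^2\int_{-\pi/6}^{\pi/6}d\alpha\,\exp\Big(-\frac{4\kappa L}{\sqrt3}\cos\alpha\Big).
\end{equation}
Equilateral triangles of every size between the roton wavelength and the correlation length are therefore correlated with comparable strength.

\subsection{Four-body correlations}

For $N=4$ the legs form two opposite pairs along different axes. There are twelve such assignments, and each is admitted by exactly one tree. With $z_{ij}=z_i-z_j$, we find
\begin{align}\label{EQh4}
 \Phi_4\simeq W_4\!\!\sum_{u=\pm\omega,\pm\omega^2}\!\!\Big[&J_0(k_0|z_{12}+uz_{34}|)\nonumber\\
 &+(2\leftrightarrow3)+(2\leftrightarrow4)\Big].
\end{align}
Here $W_4=\iint K_0^2(|s|)K_0(|s-s'|)K_0^2(|s'|)\,ds\,ds'$ at $T=0$, and $W_4\simeq\pi^5t^3$ for $t\gg1$.

Regard $z_{12}$ and $z_{34}$ as two bonds, of fixed lengths $b$ and $b'$ and relative angle $\phi$. Move them apart to a distance $X$ with $1/k_0\ll X\ll1/\kappa$. The last two terms of Eq.~\eqref{EQh4} then vanish, because their arguments grow as $k_0|1+u|X$. The first term does not depend on $X$. Graf's addition theorem gives
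\begin{equation}\label{EQbond}
 \Phi_4\simeq W_4\sum_{m\ {\rm even}}c_m\,J_m(k_0b)J_m(k_0b')\,e^{im\phi},
\end{equation}
where $c_m=4$ if $m$ is a multiple of six and $c_m=-2$ otherwise. For bonds of equal length, the sixfold harmonics are positive and the other even harmonics are negative. This orientational correlation persists up to the correlation length. By comparison, the product $h^{(2)}_{13}h^{(2)}_{24}$ that links the same two bonds in a Gaussian theory decays as $1/X$.

\subsection{Higher order correlations}

For general $N$ we can say exactly which terms occur in Eq.~\eqref{EQbessel}. We have $\mathcal{A}(u)>0$ if and only if the $u_j$ sum to zero and do not all lie on one axis. Both conditions are clearly necessary. They are sufficient for $N=3$, and we proceed by induction.

The only integer relation among $1,\omega,\omega^2$ is that their sum vanishes. A collection with zero sum therefore splits into opposite pairs and triples $\pm\{1,\omega,\omega^2\}$. If $N\geq4$ and the collection is not collinear, then after a rotation it contains one of the following:
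\begin{itemize}
 \item the triple $\{1,\omega,\omega^2\}$ and a second triple;
 \item the triple $\{1,\omega,\omega^2\}$ and the pair $\pm1$;
 \item the pairs $\pm1$ and $\pm\omega$.
\end{itemize}
In each case, join a leg with value $1$ and a leg with value $\omega$ at a vertex, and replace them by the single value $1+\omega=-\omega^2$. The resulting $N-1$ values sum to zero and are still not collinear. They are admitted by some tree, which completes the induction.

As a function of $z_1$, Eq.~\eqref{EQbessel} is a sum of circular waves with positive weights. Their centres are
\begin{equation}\label{EQcentres}
 z_u=-\sum_{j=2}^Nu_jz_j,\qquad\text{with}\quad-\sum_{j=2}^Nu_j=1.
\end{equation}
A triangular lattice through the origin is closed under addition and under multiplication by sixth roots of unity, and the second relation lets us choose the origin freely. Hence, if the detected particles lie on a triangular lattice of any spacing and orientation, every centre $z_u$ lies on the same lattice. No other Bravais lattice has this property, since Eq.~\eqref{EQh3} already requires invariance under rotation by $60^\circ$. Starting from two points and repeatedly adding the centres generates the whole triangular lattice.

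This construction has a classical geometric meaning. When leg 1 is also parallel to its momentum and all $\ell_e$ are positive, our drawing of $\mathcal{T}$ is a Steiner tree, with lines meeting at $120^\circ$. Equation~\eqref{EQMaxwell} is then Maxwell's formula for its length~\cite{Gilbert}, and the centres \eqref{EQcentres} are the auxiliary points of Melzak's construction~\cite{Melzak}.

\section{Conclusions and Discussion}\label{SECconclusions}

We have obtained the connected density correlations of all orders for a weakly interacting planar Bose gas near its roton instability. They diverge as powers of the gap, whereas the zero-temperature pair correlation grows only logarithmically. Their form is the same for all isotropic interactions with a soft roton and a nonzero cubic vertex. The hexagonal order suggested in Ref.~\cite{Sykes} is indeed present in the uniform state, and it first appears at order $n^{-2}$, one order beyond the pair terms. Equation~\eqref{EQPhi} shows how it is compatible with the symmetry of the state. At leading order, all the rotons in a connected correlation belong to a single six-pointed star, and the orientation $\alpha$ of that star is averaged over.

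The scope of the result is limited in three ways. First, we take $n\to\infty$ at fixed gap and then let the gap close. Loop corrections also grow as $\Delta\to0$~\cite{Boudjemaa}, and we have not calculated them, so at a given density Eq.~\eqref{EQmain} cannot be followed all the way to $\Delta=0$. Second, the correlations are those of the uniform branch, as in Refs.~\cite{Sykes,Boudjemaa}. Close to the instability this branch is generally metastable, and we do not address its decay. Third, we have worked with a single axial mode, so the numbers derived from Eq.~\eqref{EQU} share the limitations of the Gaussian profile.

\subsection{Relation to experiments}

Equation~\eqref{EQh3} suggests a direct test using repeated in-situ images, of the kind analysed in Refs.~\cite{Hertkorn,Schmidt}. One forms the third cumulant of the density, with two points held fixed, and looks for rings around the two apexes. The pair terms cancel from this cumulant. Since the signal does not depend on the position or orientation of the triangle, and persists over a wide range of sizes, many triples in each image can be combined.

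In the model of Eq.~\eqref{EQU}, the number of particles per square healing length is $l_z/(4\sqrt{2\pi}\,a_{\rm dd})$, where $a_{\rm dd}$ is the dipole length. For dysprosium with $l_z=2\,\mu$m this is about 30. At $\Delta=0.2\mu$, the prefactor in Eq.~\eqref{EQh3} is then of order $10^{-4}$ at zero temperature and $10^{-3}$ at $T=0.5\mu$. These figures are orders of magnitude only, since the corrections to the asymptotic form need not be small at such parameters. They indicate that a modest thermal population of rotons, which enhances the signal without changing the form of Eq.~\eqref{EQh3}, offers the best prospect for observing it.

\begin{thebibliography}{99}

\bibitem{Santos} L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. {\bf 90}, 250403 (2003).
\bibitem{Fischer} U. R. Fischer, Phys. Rev. A {\bf 73}, 031602(R) (2006).
\bibitem{Chomaz} L. Chomaz {\it et al.}, Nature Physics {\bf 14}, 442 (2018).
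\bibitem{Hertkorn} J. Hertkorn {\it et al.}, Phys. Rev. X {\bf 11}, 011037 (2021).
\bibitem{Schmidt} J.-N. Schmidt {\it et al.}, Phys. Rev. Lett. {\bf 126}, 193002 (2021).
\bibitem{Norcia} M. A. Norcia {\it et al.}, Nature {\bf 596}, 357 (2021).
\bibitem{Chandrashekara} K. Chandrashekara {\it et al.}, arXiv:2608.20327 (2026).
\bibitem{Bureik} J.-P. Bureik, G. Herc\'e, M. Allemand, A. Tenart, T. Roscilde, and D. Cl\'ement, arXiv:2401.15340 (2024).
\bibitem{Sykes} A. G. Sykes and C. Ticknor, arXiv:1206.1350 (2012).
\bibitem{Boudjemaa} A. Boudjem\^aa and G. V. Shlyapnikov, Phys. Rev. A {\bf 87}, 025601 (2013).
\bibitem{Brazovskii} S. A. Brazovskii, Sov. Phys. JETP {\bf 41}, 85 (1975).
\bibitem{Alexander} S. Alexander and J. McTague, Phys. Rev. Lett. {\bf 41}, 702 (1978).
\bibitem{Lu} Z.-K. Lu, Y. Li, D. S. Petrov, and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 115}, 075303 (2015).
\bibitem{Zhang} Y.-C. Zhang, F. Maucher, and T. Pohl, Phys. Rev. Lett. {\bf 123}, 015301 (2019).
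\bibitem{Ripley} B. T. E. Ripley, D. Baillie, and P. B. Blakie, arXiv:2308.16416 (2023).
\bibitem{Zubarev} N. N. Bogoliubov and D. N. Zubarev, Sov. Phys. JETP {\bf 1}, 83 (1955).
\bibitem{Chang} C. C. Chang and C. E. Campbell, Phys. Rev. B {\bf 15}, 4238 (1977).
\bibitem{Vakarchuk} I. O. Vakarchuk and O. I. Hryhorchak, arXiv:1506.03707 (2015).
\bibitem{LeBon} L. Le Bon, A. Carof, and P. Illien, arXiv:2501.16206 (2025).
\bibitem{Zahn} K. Zahn, G. Maret, C. Ru\ss, and H. H. von Gr\"unberg, Phys. Rev. Lett. {\bf 91}, 115502 (2003).
\bibitem{Avdoshkin} A. Avdoshkin, L. Astrakhantsev, A. Dymarsky, and M. Smolkin, J. High Energy Phys. 04 (2019) 128.
\bibitem{Popov} V. N. Popov, {\it Functional Integrals in Quantum Field Theory and Statistical Physics} (Reidel, Dordrecht, 1983).
\bibitem{Bailey} D. H. Bailey, J. M. Borwein, D. Broadhurst, and M. L. Glasser, J. Phys. A {\bf 41}, 205203 (2008).
\bibitem{Gilbert} E. N. Gilbert and H. O. Pollak, SIAM J. Appl. Math. {\bf 16}, 1 (1968).
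\bibitem{Melzak} Z. A. Melzak, Canad. Math. Bull. {\bf 4}, 143 (1961).

\end{thebibliography}
\end{document}
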